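\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{stat}[1]{\par\bigskip{\bf #1.} \slshape}{\par\medskip}
\newenvironment{pf}{\par{\bf Proof:} }{$\Box$\par\bigskip}

\begin{document}

\title{On the zeros of the Hahn-Exton $q$-Bessel function\\ of arbitrary real order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Bessel function
\begin{equation}
J_\nu(z)=\sum_{k=0}^\infty\frac{(-1)^k(z/2)^{\nu+2k}}{k!\,\Gamma(\nu+k+1)}
\end{equation}
has only real zeros when $\nu>-1$. Hurwitz proved that it has exactly $2N$ non-real zeros when $-N-1<\nu<-N$, with $N$ a positive integer. Whatever the order, the differential equation forces every zero other than $0$ to be simple. For these facts see G.N. Watson \cite[\S\S15.21, 15.25, 15.27]{Wa}.

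For the Hahn-Exton $q$-Bessel function $J_\nu(x;q)$ of order $\nu>-1$, H.T. Koelink and R.F. Swarttouw \cite[Corollary 3.2, Theorems 3.4 and 3.7]{KS} showed that the zeros are real, simple and infinite in number, and that the positive ones interlace with those of $J_{\nu+1}(x;q)$. F. \v Stampach and P. \v S\v tov\'\i\v cek \cite{SS1} recovered results of this kind from a Jacobi matrix, and bounds and asymptotics for the zeros were given in \cite{ABC,AM,Ca,SS2}. A. Mart\'\i nez-Finkelshtein, R. Morales and D. Perales \cite{MMP} proved monotonicity and interlacing theorems for the little $q$-Jacobi polynomials. In the limit these give, for $\nu>-1$, weak monotonicity of the zeros in $\nu$ and weak interlacing for orders at distance at most $2$. For non-integral $\nu<-1$ the $q$-integral underlying \cite{KS} diverges. As far as we know, neither the number of non-real zeros nor the simplicity of the zeros has been established in that range. In this paper we remove the restriction $\nu>-1$.

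Section 2 collects the formulas that we need. Section 3 contains the main result, Theorem 3.5: {\sl for every real $\nu$ and every $0<q<1$ all non-zero zeros of $J_\nu(\cdot\,;q)$ are simple, and for $-N-1<\nu<-N$ exactly $2N$ of them are non-real.} We also locate the non-real zeros, and we show that the theorem fails for certain complex orders arbitrarily close to the real axis. Section 4 is about the positive zeros. We give a finite criterion for the zeros of $J_\nu(\cdot\,;q)$ and $J_\mu(\cdot\,;q)$ to interlace, valid for all real $\nu<\mu$. They interlace whenever $\mu-\nu\le1$, and also whenever $\mu-\nu\le m$ and $q^{\nu+1}\le\sin^2(\pi/m)$ for an integer $m\ge2$. The constants $1$ and $\sin^2(\pi/m)$ are best possible.

The number of non-real zeros thus agrees with the classical one, but simplicity holds for a different reason. A $q$-difference equation does not exclude double zeros. We use instead the connection formula of T. Morita \cite{Mo}, which turns the equation for the zeros into an equation $R(v)=\mbox{const}$, where all zeros and poles of $R$ are positive. The non-real zeros of $J_\nu(\cdot\,;q)$ then correspond to different values of $\log R$, and so their squares cannot coincide. The interlacing also differs from the classical case. Bessel functions of distinct positive orders have interlacing zeros only if the orders differ by at most $2$, see T. P\'almai \cite{Pa}. For small $q$, any two Hahn-Exton $q$-Bessel functions of distinct orders $\ge-1$ have interlacing zeros.

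\section{The Hahn-Exton $q$-Bessel function}

Throughout, $0<q<1$. Following G. Gasper and M. Rahman \cite{GR}, we write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\le n\le\infty$. The Hahn-Exton $q$-Bessel function is
\begin{equation}\label{def}
J_\nu(x;q)=\frac{x^\nu}{(q;q)_\infty}\,\Phi(q^\nu,x^2),
\end{equation}
where
\begin{equation}\label{phi}
\Phi(u,v)=\sum_{n=0}^\infty\frac{(-1)^nq^{\frac12n(n+1)}(q^{n+1}u;q)_\infty}{(q;q)_n}\,v^n
=\sum_{m,n=0}^\infty\frac{(-1)^{m+n}q^{\frac12(m+n)(m+n+1)}}{(q;q)_m(q;q)_n}\,u^mv^n .
\end{equation}
The second form comes from Euler's expansion of $(q^{n+1}u;q)_\infty$. It shows that $\Phi$ is entire on $\CC^2$ and that $\Phi(u,v)=\Phi(v,u)$, a symmetry due to T.H. Koornwinder and R.F. Swarttouw \cite[Proposition 2.1]{KoS}. For fixed $u$ the function $\Phi(u,\cdot)$ has order zero, and $\Phi(u,0)=(qu;q)_\infty$. By a zero of $J_\nu(\cdot\,;q)$ we always mean a number $x\ne0$ with $\Phi(q^\nu,x^2)=0$. Note that \cite[\S3]{KS} uses the base $q^2$ where we use $q$.

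\medskip

For $u=q^{-N}$, with $N$ a positive integer, the first $N$ terms of the single series in (\ref{phi}) vanish, and
\begin{equation}\label{int}
\Phi(q^{-N},v)=(-v)^Nq^{\frac12N(N+1)}\,\Phi(q^N,q^Nv).
\end{equation}
Comparing coefficients and using the symmetry we find
\[
\Phi(u,qv)=\Phi(u,v)+qv\,\Phi(qu,qv),\qquad \Phi(qu,v)=\Phi(u,v)+qu\,\Phi(qu,qv).
\]
The first relation at $(qu,v)$ and the second at $(u,v)$ and $(qu,qv)$ combine to
\begin{equation}\label{diag}
\Phi(u,v)=\bigl(1-q(u+v)\bigr)\Phi(qu,qv)-q^3uv\,\Phi(q^2u,q^2v).
\end{equation}
In section 4 we also need the recurrence in the order and the $q$-difference equation \cite[(2.13), (2.12)]{KS}. For real $\nu$ and $x>0$ they read
\begin{align}
J_{\nu-1}(x;q)+J_{\nu+1}(x;q)&=\Bigl(x+\frac{1-q^\nu}{x}\Bigr)J_\nu(x;q),\label{rec}\\
J_\nu(q^{-\frac12}x;q)+J_\nu(q^{\frac12}x;q)&=\bigl(q^{\frac12\nu}+q^{-\frac12\nu}(1-x^2)\bigr)J_\nu(x;q).\label{qde}
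\end{align}

The symmetry determines the growth of $\Phi(u,\cdot)$.

\begin{stat}{Lemma 2.1}
Let $u\in\CC$ and $\rho>0$, $\rho\notin q^{\ZZ}$. Then $\Phi(u,v)/(qv;q)_\infty\to1$ uniformly on the circle $|v|=\rho q^{-M}$ as the integer $M$ tends to $\infty$. In particular, for large $M$ the function $\Phi(u,\cdot)$ has exactly $M$ zeros, counted with multiplicity, in the disc $|v|<q^{-M-\frac12}$.
\end{stat}

\begin{pf}
By symmetry,
\[
\frac{\Phi(u,v)}{(qv;q)_\infty}=1+\sum_{n=1}^\infty\frac{(-1)^nq^{\frac12n(n+1)}u^n}{(q;q)_n(qv;q)_n}.
\]
Put $d=\inf_{j\in\ZZ}|1-\rho q^j|>0$. On the circle we have $|(qv;q)_n|\ge(q|v|-1)d^{n-1}$, so the sum is $O(1/|v|)$. The last statement follows from Rouch\'e's theorem.
\end{pf}

We use the theta function
\[
\theta(z)=(z;q)_\infty(q/z;q)_\infty=\frac1{(q;q)_\infty}\sum_{k\in\ZZ}(-1)^kq^{\frac12k(k-1)}z^k,\qquad z\ne0 .
\]
Its zeros are the integral powers of $q$, and $\theta(qz)=-\theta(z)/z$. The next identity is a symmetric form of Morita's connection formula \cite[Theorem 1]{Mo}. We include a direct proof.

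\begin{stat}{Proposition 2.2}
For $u,v\in\CC\setminus\{0\}$,
\begin{equation}\label{con}
u\,\theta\Bigl(\frac vu\Bigr)\Phi(u,v)=\theta(v)\,\Phi\Bigl(\frac1u,\frac vu\Bigr)-\theta(u)\,\Phi\Bigl(\frac1v,\frac uv\Bigr).
\end{equation}
\end{stat}

\begin{pf}
Consider the symmetric entire function
\[
S(s,t)=\sum_{m,n=0}^\infty(-1)^{m+n}q^{\frac12m(m+1)+\frac12n(n+1)}\frac{(q;q)_{m+n}}{(q;q)_m(q;q)_n}\,s^mt^n .
\]
By the $q$-binomial theorem, the coefficient of $s^mz^k$ in $(q;q)_\infty\theta(z)\Phi(s,sz)$ is
\[
(-1)^mq^{\frac12m(m+1)}\sum_{i=0}^m\frac{(-1)^{k-i}q^{\frac12(k-i)(k-i-1)}}{(q;q)_i(q;q)_{m-i}}
=(-1)^{m+k}q^{\frac12m(m+1)+\frac12k(k-1)}\frac{(q^{1-k};q)_m}{(q;q)_m}.
\]
This vanishes for $1\le k\le m$. The terms with $k=-n\le0$ add up to $S(s,1/z)$. For $k=m+n+1$, $n\ge0$, we use $(q^{-m-n};q)_m=(-1)^mq^{-\frac12m(m+1)-mn}(q^{n+1};q)_m$. The result is
\[
(q;q)_\infty\theta(z)\Phi(s,sz)=S(s,1/z)-zS(sz,z).
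\]
Take $(s,z)=(u,v/u)$, $(1/u,v)$ and $(1/v,u)$. By the symmetry of $S$, both sides of (\ref{con}), multiplied by $(q;q)_\infty$, equal $uS(u,u/v)-vS(v,v/u)$.
\end{pf}

\section{On the zeros for real order}

In this section we first count the positive zeros of $\Phi(u,\cdot)$, which leaves room for at most $N$ further zeros. We then construct $N$ distinct zeros off the positive axis. After the main theorem we discuss the position of the non-real zeros and the case of complex order.

\medskip

We begin by studying $\Phi$ along lines through the origin. These restrictions occur in H.T. Koelink and W. Van Assche \cite[(3.5), Theorem 5.3]{KV}, where the reality of their zeros is proved. We need the dependence on the line as well, and so we write them as characteristic functions of Jacobi matrices, in the spirit of \cite{SS1}. On $\ell^2(\{1,2,\dots\})$ let $D={\rm diag}(q,q^2,\dots)$, and let $X$ be the matrix with entries $1$ next to the diagonal and $0$ elsewhere. For $u\ge0$ and $x\in\CC$ put
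\begin{equation}\label{T}
T=D^{\frac12}\bigl((u+x^2)I+\sqrt u\,x\,X\bigr)D^{\frac12}.
\end{equation}
This operator is of trace class. For the standard properties of Fredholm determinants see \cite[Chapter 3]{Si}.

\begin{stat}{Proposition 3.1}
For all $t\in\CC$ we have $\Phi(tu,tx^2)=\det(I-tT)$.
\end{stat}

\begin{pf}
Deleting the first row and column of $T$ leaves $qT$. Expand the determinants of the finite sections along the first row and pass to the limit. This shows that $\Delta(t)=\det(I-tT)$ satisfies
\[
\Delta(t)=\bigl(1-qt(u+x^2)\bigr)\Delta(qt)-q^3t^2ux^2\Delta(q^2t),\qquad\Delta(0)=1 .
\]
These conditions determine the Taylor coefficients of $\Delta$ recursively. By (\ref{diag}) they also hold for $\Phi(tu,tx^2)$.
\end{pf}

Now let $u,v\ge0$, not both zero, and take $x=\sqrt v$. Since $|\langle Xf,f\rangle|<2\|f\|^2$ for $f\ne0$, the compact self-adjoint operator $T$ is positive and injective, and $T\ge(\sqrt u-\sqrt v)^2D$. Its eigenvalues are simple, because $T$ is either a Jacobi matrix with non-zero off-diagonal entries or a positive multiple of $D$. Denote them by $\lambda_1(u,v)>\lambda_2(u,v)>\dots>0$. Each $\lambda_k$ is continuous, symmetric and homogeneous of degree $1$. By the min-max principle and Proposition 3.1,
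\begin{gather}
\lambda_k(u,0)=q^ku,\qquad\lambda_k(u,v)\ge q^k(\sqrt u-\sqrt v)^2,\label{lam}\\
\Phi(tu,tv)=\prod_{k=1}^\infty\bigl(1-t\lambda_k(u,v)\bigr).\label{prod}
\end{gather}

\begin{stat}{Lemma 3.2}
Let $u>0$, and let $N$ be the number of integers $k\ge1$ with $q^ku\ge1$. Suppose that $\Phi(u,\cdot)$ has at least $N$ zeros outside $(0,\infty)$, counted with multiplicity. Then it has exactly $N$ such zeros, and its positive zeros are simple. Moreover, the equation $\lambda_k(u,v)=1$ has exactly one solution $v>0$ if $k>N$, and none if $k\le N$.
\end{stat}

\begin{pf}
Let $k>N$. By (\ref{lam}) we have $\lambda_k(u,0)<1$ and $\lambda_k(u,v)\to\infty$ as $v\to\infty$. Hence $\lambda_k(u,v)=1$ has a smallest positive solution $v_k$. The $v_k$ are zeros of $\Phi(u,\cdot)$ by (\ref{prod}), and they are distinct because the eigenvalues are simple. For large $M$ and $k\le M$,
\[
\lambda_k(u,q^{-M-\frac12})\ge\lambda_M(u,q^{-M-\frac12})\ge\bigl(q^{-\frac14}-q^{\frac12M}\sqrt u\bigr)^2>1 .
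\]
So for large $M$ the disc $|v|<q^{-M-\frac12}$ contains $v_{N+1},\dots,v_M$, as well as $N$ zeros outside $(0,\infty)$. By Lemma 2.1 this accounts for all zeros in the disc, multiplicities included. Letting $M\to\infty$, we see that the $v_k$ are simple, that they are the only positive zeros, and that exactly $N$ other zeros exist. Finally, a positive solution of $\lambda_k(u,v)=1$ is some $v_j$ with $j>N$, and $\lambda_j(u,v_j)=\lambda_k(u,v_j)$ forces $j=k$.
\end{pf}

The hypothesis of Lemma 3.2 is void for $u<q^{-1}$, which is the case $\nu>-1$ treated in \cite{KS}. It also holds for $u=q^{-N}$, since by (\ref{int}) the origin is then a zero of order $N$. This second case gives a lower bound for the eigenvalues.

\begin{stat}{Lemma 3.3}
For $u,v>0$ and $k\ge1$ we have $\lambda_k(u,v)>q^ku$.
\end{stat}

\begin{pf}
By homogeneity we may assume that $u=q^{-k}$. Lemma 3.2 with $N=k$ shows that the continuous function $\lambda_k(q^{-k},\cdot)$ omits the value $1$ on $(0,\infty)$. It tends to $\infty$ by (\ref{lam}), so it is larger than $1$ everywhere.
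\end{pf}

We can now verify the hypothesis of Lemma 3.2 in the remaining cases. Let $\Omega=\CC\setminus[0,\infty)$, and let $\Log$ and $\Arg$ denote principal values.

\begin{stat}{Proposition 3.4}
Let $N\ge1$ and $q^{-N}<u<q^{-N-1}$. Then $\Phi(u,\cdot)$ has $N$ distinct zeros in $\Omega$, all satisfying $|\Arg v|\ge\pi/N$. Exactly one of these is negative if $N$ is odd, and none if $N$ is even.
\end{stat}

\begin{pf}
Since $1/u<q^{-1}$, Lemma 3.2 and Hadamard's factorisation theorem give
\[
\Phi\Bigl(\frac1u,\frac vu\Bigr)=(q/u;q)_\infty\prod_{k=1}^\infty\Bigl(1-\frac v{a_k}\Bigr),\qquad a_k>0,\quad\sum_ka_k^{-1}<\infty .
\]
By (\ref{prod}) and Lemma 3.3,
\[
\Phi\Bigl(\frac1v,\frac uv\Bigr)=\prod_{k=1}^\infty\Bigl(1-\frac{b_k}v\Bigr),\qquad b_k=\lambda_k(u,1)>q^{k-N},\quad\sum_kb_k<\infty .
\]
Therefore
\[
R(v)=\frac{\theta(v)\,\Phi(1/u,v/u)}{\Phi(1/v,u/v)}
\]
is analytic and non-zero on $\Omega$, where it has the analytic logarithm
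\begin{align*}
L(v)={}&\log(q/u;q)_\infty+\sum_{k=0}^\infty\Log(1-q^kv)\\
&+\sum_{k=1}^\infty\Bigl[\Log\Bigl(1-\frac{q^k}v\Bigr)+\Log\Bigl(1-\frac v{a_k}\Bigr)-\Log\Bigl(1-\frac{b_k}v\Bigr)\Bigr].
\end{align*}
As $\theta(v/u)\ne0$ on $\Omega$, Proposition 2.2 shows that a point $v\in\Omega$ is a zero of $\Phi(u,\cdot)$ if and only if $R(v)=\theta(u)$. The product $\theta(u)$ has exactly $N+1$ negative factors. So it suffices to solve each of the $N$ equations
\begin{equation}\label{lab}
L(v)=\log|\theta(u)|+i\pi l,\qquad l=1-N,\,3-N,\,\dots,\,N-1 .
\end{equation}
Solutions belonging to different $l$ are necessarily different.

We first estimate $\im L$. Let $v=re^{i\varphi}$ with $0<\varphi<\pi$, and put $\omega(c)=\Arg(1-c/v)$ for $c>0$. This function increases from $0$ to $\pi-\varphi$, and
\[
\Arg(1-v/c)=\omega(c)-(\pi-\varphi)<0 .
\]
In $\im L(v)$ we discard the negative terms $\Arg(1-v/a_k)$, $k\ge1$, and $\Arg(1-q^kv)$, $k\ge N$, and we use $\omega(b_k)>\omega(q^{k-N})$. This gives
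\begin{equation}\label{arg}
\im L(v)<\sum_{k=0}^{N-1}\bigl(\omega(q^{-k})-\pi+\varphi\bigr)+\sum_{k=1}^\infty\omega(q^k)-\sum_{k=1}^\infty\omega(q^{k-N})=-N(\pi-\varphi).
\end{equation}
The lower half plane is covered by $L(\bar v)=\overline{L(v)}$.

Next we consider $\re L=\log|R|$. Choose $\rho>0$ such that neither $\rho$ nor $\rho/u$ lies in $q^{\ZZ}$, and let $M\to\infty$. On the circle $|v|=\rho q^{-M}$ the denominator of $R$ tends to $1$. Both factors of the numerator tend uniformly to $\infty$, by Lemma 2.1 and the inequality $|(z;q)_\infty|\ge|(|z|;q)_\infty|$. So $R\to\infty$ uniformly on this circle. On the circle $|v|=\rho q^M$ we use (\ref{con}) to write
\[
R=\theta(u)\,\frac{Q}{Q-1},\qquad Q(v)=\frac{\theta(v)}{\theta(v/u)}\cdot\frac{\Phi(1/u,v/u)}{u\,\Phi(u,v)} .
\]
The first factor of $Q$ is bounded on $|v|=\rho$, and it is divided by $u>1$ when $v$ is replaced by $qv$. The second factor is bounded near $0$, since $\Phi(u,0)\ne0$. So $R\to0$ uniformly on this circle.

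Fix a large $M$, and regard $L(re^{i\varphi})$ as a function on the rectangle
\[
\rho q^M\le r\le\rho q^{-M},\qquad\frac\pi{2N}\le\varphi\le2\pi-\frac\pi{2N}.
\]
The function $\re L-\log|\theta(u)|$ is negative on the side $r=\rho q^M$ and positive on the opposite side. By (\ref{arg}), if $|l|\le N-1$, the function $\im L-\pi l$ is negative on the side $\varphi=\pi/(2N)$ and positive on the opposite side. The Poincar\'e-Miranda theorem \cite{Ku} states that two continuous functions with this sign pattern have a common zero in the rectangle. Hence every equation (\ref{lab}) has a solution.

By (\ref{arg}) and its conjugate, $L(v)$ is real if and only if $v<0$. So the solution is negative precisely when $l=0$, and this value occurs precisely when $N$ is odd. For a solution $re^{i\varphi}$ in the upper half plane, (\ref{arg}) gives $N(\pi-\varphi)<(N-1)\pi$, that is, $\varphi>\pi/N$. The lower half plane is treated by conjugation.
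\end{pf}

Putting the two counts together, we obtain the main result.

\begin{stat}{Theorem 3.5}
Let $\nu\in\RR$. All zeros $x\ne0$ of $J_\nu(\cdot\,;q)$ are simple, and infinitely many of them are positive. If $\nu\ge-1$ or $\nu\in\ZZ$, all zeros are real. If $-N-1<\nu<-N$ with $N\in\{1,2,\dots\}$, there are exactly $2N$ non-real zeros. Two of these are purely imaginary if $N$ is odd, and none if $N$ is even.
\end{stat}

\begin{pf}
Put $u=q^\nu$. The hypothesis of Lemma 3.2 holds in every case: trivially for $\nu>-1$, by (\ref{int}) for $\nu=-N$, and by Proposition 3.4 for $-N-1<\nu<-N$. So $\Phi(u,\cdot)$ has infinitely many positive zeros, all simple, and exactly $N$ further zeros counted with multiplicity. In the first case $N=0$, and in the second case these zeros lie at the origin. In the third case they must be the $N$ distinct zeros of Proposition 3.4, which are therefore simple. Each zero $v\ne0$ of $\Phi(u,\cdot)$ corresponds to the two zeros $\pm\sqrt v$ of $J_\nu(\cdot\,;q)$, with the same multiplicity.
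\end{pf}

The same tools tell us where the non-real zeros lie.

\begin{stat}{Proposition 3.6}
Let $-N-1<\nu<-N$ with $N\ge1$. Every non-real zero $x$ of $J_\nu(\cdot\,;q)$ satisfies
\[
|\Arg x^2|\ge\frac\pi N,\qquad|x|^2<q^\nu-q^{-1}.
\]
\end{stat}

\begin{pf}
The first inequality is contained in Proposition 3.4. By Proposition 3.1 with $u=q^\nu$, there is a unit vector $f$ with $Tf=f$. It is not a multiple of the first basis vector, so $d=\langle Df,f\rangle$ lies in $(0,q)$. The equation $\langle Tf,f\rangle=1$ reads
\[
dx^2+sx+ud-1=0,\qquad s=\sqrt u\,\langle XD^{\frac12}f,D^{\frac12}f\rangle\in\RR .
\]
The roots of this real quadratic are $x$ and $\bar x$. Hence $|x|^2=u-1/d<u-q^{-1}$.
\end{pf}

{\bf Remark:} The angle $\pi/N$ cannot be increased. Indeed, by (\ref{int}), near the point $(q^{-N},0)$ we have
\[
\Phi(u,v)=(qu;q)_\infty+(-v)^Nq^{\frac12N(N+1)}(q^{N+1};q)_\infty+O\bigl(|u-q^{-N}||v|+|v|^{N+1}\bigr).
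\]
The first term has a simple zero at $u=q^{-N}$ and has sign $(-1)^N$ just to the right of it. So as $\nu\uparrow-N$, there are $N$ zeros $v$ that tend to $0$, and their arguments tend to the odd multiples of $\pi/N$.

\bigskip

For the Bessel function simplicity holds for all complex orders, and it is natural to ask for the same here. The answer is negative, even in an arbitrarily thin strip around the real axis.

\begin{stat}{Theorem 3.7}
For every $q\in(0,1)$ there is a sequence of non-real numbers $\nu_n$ with $\nu_n+n\to0$ such that $J_{\nu_n}(\cdot\,;q)$ has a multiple zero $x\ne0$.
\end{stat}

\begin{pf}
Put $u=q^{-n}e^{\alpha/n}$ and $v=q^{-n}e^{\beta/n}$, and let $n\to\infty$. We have
\[
\theta(v)=(-1)^nq^{-\frac12n(n+1)}e^\beta\,\theta(e^{\beta/n}),\qquad n\,\theta(e^{\beta/n})\to-\beta\,(q;q)_\infty^2,
\]
and similarly for $\theta(u)$ and $\theta(v/u)=\theta(e^{(\beta-\alpha)/n})$. Both factors $\Phi$ on the right hand side of (\ref{con}) tend to $\Phi(0,1)=(q;q)_\infty$. Therefore
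\[
\Psi_n(\alpha,\beta)=\frac{(-1)^nq^{\frac12n(n-1)}}{(q;q)_\infty}\,\Phi(u,v)\ \longrightarrow\ \Psi(\alpha,\beta)=\frac{\beta e^\beta-\alpha e^\alpha}{\beta-\alpha},
\]
locally uniformly on $\{(\alpha,\beta)\in\CC^2:\alpha\ne\beta\}$.

For $\alpha=-t\cot t+it$ we have $\alpha e^\alpha=-(t/\sin t)e^{-t\cot t}$, which takes every negative value as $t$ runs through $(2\pi,3\pi)$. So there is a non-real $\alpha_0$ with $\alpha_0e^{\alpha_0}=-e^{-1}$. At the point $(\alpha_0,-1)$,
\[
\Psi=\partial_\beta\Psi=0,\qquad\partial_\alpha\Psi=e^{\alpha_0}\ne0,\qquad\partial_\beta^2\Psi=-\frac{e^{-1}}{1+\alpha_0}\ne0 .
\]
Thus the holomorphic map $(\Psi,\partial_\beta\Psi)$ has a zero with non-vanishing Jacobian there. By the inverse function theorem such a zero persists under small locally uniform perturbations. So for large $n$ the map $(\Psi_n,\partial_\beta\Psi_n)$ has a zero $(\alpha_n,\beta_n)$, and these zeros tend to $(\alpha_0,-1)$. Take $\nu_n=-n+\alpha_n/(n\log q)$ and $x^2=q^{-n}e^{\beta_n/n}$.
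\end{pf}

\section{On the interlacing of the positive zeros}

In this section we follow the positive zeros as the order varies over $\RR$, and we determine when the zeros belonging to two different orders interlace.

\medskip

We now know that Lemma 3.2 applies to every $u>0$. So for $k\ge1$ the equation $\lambda_k(u,v)=1$ has a unique positive solution $v=\zeta_k(u)$ if $0<u<q^{-k}$, and none if $u\ge q^{-k}$. Since $\lambda_k(u,0)<1<\lambda_k(u,\zeta_{k+1}(u))$ for $0<u<q^{-k}$, we have $\zeta_k(u)<\zeta_{k+1}(u)$. For $k\ge1$ put
\[
j_k^\nu=\sqrt{\zeta_k(q^\nu)}\quad\mbox{if }k>-\nu,\qquad\qquad j_k^\nu=0\quad\mbox{if }k\le-\nu .
\]
The non-zero $j_k^\nu$ are the positive zeros of $J_\nu(\cdot\,;q)$ in increasing order. For $\nu>-1$ this is the usual numbering.

\begin{stat}{Proposition 4.1}
The function $\zeta_k$ is a decreasing real analytic involution of $(0,q^{-k})$. Consequently $j_k^\nu$ increases strictly from $0$ to $q^{-\frac12k}$ as $\nu$ runs from $-k$ to $\infty$.
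\end{stat}

\begin{pf}
By the symmetry of $\lambda_k$, the relation $v=\zeta_k(u)$ implies $v<q^{-k}$ and $u=\zeta_k(v)$. The zero $\zeta_k(u)$ is simple, and near the point $(u,\zeta_k(u))$ no eigenvalue other than $\lambda_k$ equals $1$. So $\zeta_k$ is real analytic by the implicit function theorem. Being a continuous bijection of an interval, it is strictly monotone. If it were increasing, then $\zeta_k(u)\to0$ as $u\downarrow0$, which contradicts $\Phi(0,0)=1$.
\end{pf}

By (\ref{int}), the smallest positive zero of $\Phi(q^{-k},\cdot)$ is $\zeta_{k+1}(q^{-k})=q^{-k}\zeta_1(q^k)$. As $\zeta_{k+1}$ is a decreasing involution, it follows that
\begin{equation}\label{test}
j_{k+1}^\nu\ge q^{-\frac12k}\quad\Longleftrightarrow\quad q^{\nu+k}\le(j_1^k)^2 .
\end{equation}
The right hand condition holds for all large $k$, because $j_1^k$ increases with $k$.

We say that two orders {\sl interlace} if the two $q$-Bessel functions have no common positive zero and their positive zeros, arranged in increasing order, alternate.

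\begin{stat}{Theorem 4.2}
Two real orders $\nu<\mu$ interlace if and only if
\begin{equation}\label{crit}
j_k^\mu<j_{k+1}^\nu\qquad\mbox{for all integers }k\ge1\mbox{ with }k>-\mu .
\end{equation}
Only the finitely many $k$ with $(j_1^k)^2<q^{\nu+k}$ have to be tested. If $\nu$ and $\mu$ interlace, then so do $\nu$ and $\mu'$ for all $\mu'\in(\nu,\mu)$.
\end{stat}

\begin{pf}
For all other $k$ we have $j_k^\mu<q^{-\frac12k}\le j_{k+1}^\nu$, by Proposition 4.1 and (\ref{test}). Let $K$ be the least positive integer with $K>-\mu$. If (\ref{crit}) holds, then Proposition 4.1 gives
\[
0\le j_K^\nu<j_K^\mu<j_{K+1}^\nu<j_{K+1}^\mu<\dots,
\]
and this chain contains all positive zeros of both functions. If (\ref{crit}) fails, let $k$ be the largest index at which it fails. Then $j_{k+1}^\nu\le j_k^\mu<j_{k+1}^\mu<j_{k+2}^\nu$. So no zero of $J_\nu(\cdot\,;q)$ lies strictly between the positive zeros $j_k^\mu$ and $j_{k+1}^\mu$, and the orders do not interlace. The last statement follows from (\ref{crit}) and Proposition 4.1.
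\end{pf}

\begin{stat}{Corollary 4.3}
A real order $\nu$ interlaces with every order $\mu>\nu$ if and only if $q^{\nu+1}\le(j_1^1)^2$. In particular, if $q\le(1-q)(1-q^2)$, then any two distinct orders $\ge-1$ interlace.
\end{stat}

\begin{pf}
If the condition holds, then $q^{\nu+k}\le(j_1^1)^2\le(j_1^k)^2$ for all $k\ge1$, and nothing has to be tested in Theorem 4.2. If it fails, then $j_2^\nu<q^{-\frac12}=\lim_{\mu\to\infty}j_1^\mu$ by (\ref{test}), so (\ref{crit}) fails for large $\mu$. Finally, the coefficient of $v$ in the Hadamard product for $\Phi(q,v)$ gives
\[
(j_1^1)^{-2}<\sum_{k=1}^\infty(j_k^1)^{-2}=\frac q{(1-q)(1-q^2)},
\]
which proves the last statement.
\end{pf}

To obtain conditions that do not involve the zeros, we reduce interlacing to the absence of common zeros.

\begin{stat}{Lemma 4.4}
Let $\nu\in\RR$ and $\delta>0$. Suppose that $J_\sigma(\cdot\,;q)$ and $J_{\sigma+\delta}(\cdot\,;q)$ have no common positive zero for any $\sigma\ge\nu$. Then $\nu$ interlaces with every $\mu\in(\nu,\nu+\delta]$.
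\end{stat}

\begin{pf}
Let $k\ge1$ and $k>-\nu-\delta$. By Proposition 4.1 the difference $j_{k+1}^\sigma-j_k^{\sigma+\delta}$ is continuous for $\sigma\ge\nu$ and has a positive limit as $\sigma\to\infty$. Since $j_k^{\sigma+\delta}>0$, the hypothesis shows that it never vanishes. So it is positive at $\sigma=\nu$, and Theorem 4.2 applies.
\end{pf}

\begin{stat}{Theorem 4.5}
{\rm(i)} Any two real orders with $0<\mu-\nu\le1$ interlace. For no $q$ can the bound $1$ be increased.

{\rm(ii)} Let $m\ge2$ be an integer. If
\begin{equation}\label{sin}
q^{\nu+1}\le\sin^2\frac\pi m,
\end{equation}
then $\nu$ interlaces with every $\mu\in(\nu,\nu+m]$. For no $m$ can the right hand side of (\ref{sin}) be replaced by a larger constant independent of $q$.
\end{stat}

\begin{pf}
(i) Consecutive orders have no common positive zero, cf. \cite[Proposition 3.8]{KS}. Indeed, suppose that $\Phi(u,v)=\Phi(qu,v)=0$ with $u,v>0$. The relations preceding (\ref{diag}) give $\Phi(qu,qv)=0$. Then (\ref{diag}) gives $\Phi(q^nu,q^nv)=0$ for all $n\ge0$, contradicting $\Phi(0,0)=1$. So Lemma 4.4 applies with $\delta=1$. On the other hand, for $\nu=-2$ and any $\mu>-1$ we have $j_2^\nu=0<j_1^\mu$, so that (\ref{crit}) fails.

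(ii) Let $\sigma\ge\nu$ and $x>0$, and put $y_n=J_{\sigma+n}(x;q)$. By (\ref{rec}),
\begin{equation}\label{y}
y_{n-1}+y_{n+1}=c_ny_n,\qquad1\le n\le m-1,
\end{equation}
where $c_n=x+(1-q^{\sigma+n})/x$. Condition (\ref{sin}) gives
\[
c_n\ge x+\frac{\cos^2(\pi/m)}x\ge2\cos\frac\pi m .
\]
For $n=m-1$ one of these inequalities is strict, namely the second if $m=2$ and the first if $m\ge3$. Suppose that $y_0=y_m=0$. Then $y_{m-1}\ne0$ by the proof of (i), and so
\[
2\cos\frac\pi m\sum_{n=1}^{m-1}y_n^2<\sum_{n=1}^{m-1}c_ny_n^2=2\sum_{n=1}^{m-2}y_ny_{n+1}.
\]
This is impossible, since the section of $X$ of size $m-1$ has largest eigenvalue $2\cos(\pi/m)$. So Lemma 4.4 applies with $\delta=m$.

It remains to show that the constant is best possible. For $m=2$ take $\nu=-2$ and $\mu=0$. These orders do not interlace, as we saw in (i), while $q^{\nu+1}=q^{-1}$ is arbitrarily close to $1$ for $q$ near $1$.

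For $m\ge3$ we use the discrete form of Sturm's comparison argument. Multiplying a recurrence of the form (\ref{y}) by $\sin(n\pi/m)$ and summing gives
\[
\sum_{n=1}^{m-1}\Bigl(c_n-2\cos\frac\pi m\Bigr)y_n\sin\frac{n\pi}m=(y_0+y_m)\sin\frac\pi m .
\]
Hence, for any recurrence of that form,
\begin{equation}\label{sturm}
y_0\ge0,\quad y_1,\dots,y_m>0\quad\Longrightarrow\quad\max_{1\le n\le m-1}c_n\ge2\cos\frac\pi m .
\end{equation}
Fix $a$ with $\sin^2(\pi/m)<a<1$, define $\nu>-1$ by $q^{\nu+1}=a$, and let $q\uparrow1$. Choose an integer $p$ with $\cos(\pi/p)>\sqrt a$. By (\ref{qde}), the numbers $J_\nu(q^{\frac12n}\sqrt{1-a};q)$, $0\le n\le p$, satisfy a recurrence of the form (\ref{y}) whose coefficients tend to $2\sqrt a<2\cos(\pi/p)$. By (\ref{sturm}), with $p$ in place of $m$, they cannot be all positive or all negative when $q$ is close to $1$. So $J_\nu(\cdot\,;q)$ has a zero $x=j_k^\nu$ with $q^{\frac12p}\sqrt{1-a}\le x\le\sqrt{1-a}$.

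Suppose that $\nu$ and $\nu+m$ interlace. By Theorem 4.2, for each $n=1,\dots,m$ the function $J_{\nu+n}(\cdot\,;q)$ has exactly $k-1$ zeros in $(0,x)$ and does not vanish at $x$. These zeros are simple, and the function is positive just to the right of $0$. So the numbers $y_n=(-1)^{k-1}J_{\nu+n}(x;q)$ satisfy $y_0=0$ and $y_1,\dots,y_m>0$. But their recurrence coefficients $c_n=x+(1-aq^{n-1})/x$ tend to $2\sqrt{1-a}<2\cos(\pi/m)$. This contradicts (\ref{sturm}) for $q$ close to $1$.
\end{pf}

{\bf Remark:} For $m=2$ condition (\ref{sin}) is just $\nu\ge-1$, and we obtain the classical range $0<\mu-\nu\le2$ with strict inequalities between the zeros. We have not proved that the first assertion of Theorem 4.5(ii) remains true for non-integral $m>2$. For a non-integral difference of the orders one can round the difference up, or else use the exact criterion of Theorem 4.2.

\end{document}
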